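\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathbb{M}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tQ}{\widetilde{Q}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\hrel}{\hat{t}_{\mathrm{rel}}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\KL}{KL}

\begin{document}
\title{The Wolff algorithm and the Li--Sokal bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
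\maketitle

\begin{abstract}
We prove the Li--Sokal bound for Wolff's single-cluster algorithm. For the
ferromagnetic Potts model on any finite graph, the autocorrelation time of the
energy, measured in sweeps, is at least an explicit constant times the specific
heat. In particular, the algorithm has critical slowing down on the square
lattice. For the critical Ising model on the complete graph we prove a matching
upper bound: the relaxation time is of the order of one sweep. This establishes
the lower bound in the relation conjectured by Coddington and Baillie in every
dimension, and both bounds in mean field.

\begin{flushleft}
\textbf{Keywords:} Wolff algorithm, Li--Sokal bound, critical slowing down,
Potts model
\end{flushleft}
\end{abstract}

\section{Introduction}\label{sec:intro}

Cluster algorithms are the standard tool for simulating ferromagnetic spin
systems near a critical point. There are two basic versions. The
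Swendsen--Wang algorithm \cite{SW} splits the whole system into random clusters
and recolors all of them, while the Wolff algorithm \cite{Wolff} grows a single
cluster from a random seed and recolors only that one. In 1989, Li and Sokal
\cite{LS} proved that the autocorrelation time of the first is at least a
constant times the specific heat. In terms of critical exponents this reads
$z\geq\alpha/\nu$.

In this paper we treat the second. Let $G=(V,E)$ be a finite graph with $n$
vertices and maximal degree $\Delta\geq1$, let $q\geq2$ be an integer and let
$\beta>0$. For $\sigma\in\{1,\dots,q\}^V$, put $s_e(\sigma)=1$ if the endpoints
of $e$ have the same color (we then call $e$ satisfied) and $s_e(\sigma)=0$
otherwise. The Potts measure, the energy (up to sign) and the specific heat are
\[
\pi(\sigma)\propto e^{\beta H(\sigma)},\qquad
H(\sigma)=\sum_{e\in E}s_e(\sigma),\qquad
C_H=\frac{\beta^2}{n}\Var(H).
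\]
In one step of the Wolff algorithm, each satisfied edge is declared open
independently with probability $p=1-e^{-\beta}$, a vertex $x$ is chosen
uniformly, and the open cluster $\cC$ of $x$ receives a color chosen uniformly
among the $q-1$ other colors. Only the edges touching $\cC$ have to be examined.
We write $N$ for the number of satisfied edges with an endpoint in $\cC$, so
that $N\leq\Delta|\cC|$.

Let $\tau_f$ be the integrated autocorrelation time of an observable $f$ and let
$\trel$ be the relaxation time (see Section \ref{sec:times}). In equilibrium a
step changes $\chi=\E|\cC|$ spins on average. As usual, we convert steps into
sweeps by setting
\[
\hat\tau_f=\frac{\chi}{n}\,\tau_f,\qquad \hrel=\frac{\chi}{n}\,\trel .
\]
Our main result is the following.

\begin{theorem}\label{thm:main}
For every $G$, $q$, $\beta$ as above and every non-constant observable $f$, the
stationary Wolff chain satisfies
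\begin{equation}\label{eq:main}
\tau_f\,\E[N]\ \geq\ \frac{e^\beta-1}{2}\,\frac{\Cov(f,H)^2}{\Var(f)} .
\end{equation}
In particular,
\begin{equation}\label{eq:LS}
\hrel\ \geq\ \hat\tau_H\ \geq\ \frac{C_H}{2\beta\Delta}.
\end{equation}
\end{theorem}

The constant in \eqref{eq:main} is optimal, see Remark \ref{rmk:equality}.
Together with known static estimates, Theorem \ref{thm:main} shows that the
Wolff algorithm does not remove critical slowing down in two dimensions.

\begin{corollary}\label{cor:planar}
On the torus $(\Z/L\Z)^2$ at the critical point $\beta=\log(1+\sqrt q)$, as
$L\to\infty$,
\[
\hat\tau_H\geq c\log L\quad(q=2),\qquad
\hat\tau_H\geq L^{2/5-o(1)}\quad(q=3),\qquad
\hat\tau_H\geq L^{1-o(1)}\quad(q=4).
\]
\end{corollary}

The cases $q=3,4$ use static exponents from the recent preprints \cite{Pei} and
\cite{CDH}. Nothing else in the paper depends on them. Our second theorem shows
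that \eqref{eq:LS} has the correct order at the mean-field critical point.

\begin{theorem}\label{thm:complete}
For the Ising model ($q=2$) on the complete graph with $n$ vertices, at the
critical point $\beta=2/n$, both $\trel$ and $\tau_H$ are of order $\sqrt n$.
Moreover
\[
\hrel\asymp\hat\tau_H\asymp C_H\asymp1 .
\]
\end{theorem}

The Li--Sokal bound has been extended to a number of other dynamics, including
algorithms of Metropolis type \cite{CPS}, a Swendsen--Wang type algorithm for
the Ashkin--Teller model \cite{SS}, and the Sweeny and Chayes--Machta dynamics
\cite{DGS,DGM}. For the Wolff algorithm it serves as a benchmark for
simulations, see for instance \cite{DQB}, but we know of no earlier proof.
On the basis of simulations of the Ising model, Coddington and Baillie
\cite{CB} conjectured that $\hat\tau_H$ is linearly related to $C_H$ at
criticality. Tamayo, Brower and Klein \cite{TBK} predicted that the algorithm
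has no critical slowing down in mean field. Theorem \ref{thm:main} gives the
lower bound in the first conjecture; the upper bound on $\Z^d$ remains open.
Theorem \ref{thm:complete} confirms the second. For comparison, the critical
Swendsen--Wang chain on the complete graph has mixing time of order $n^{1/4}$
sweeps \cite{LNNP}. A rigorous analysis of the Wolff chain in one dimension was
recently given in \cite{CG}.

The bound is not tied to the details of the algorithm. A version of it holds for
every simulation scheme, reversible or not, in which the temperature enters only
through coin tosses. See Proposition \ref{prop:coins}.

The difficulty in adapting the argument of \cite{LS} is that the set of edges
used in a Wolff step depends on their own states, and is biased toward the
largest clusters. The obvious bound on the mean square change of the energy is
$\Delta^2\E|\cC|^2$, whereas one needs a bound of order $\E|\cC|$. We use the
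fact that the clusters carry independent uniform colors to write the change of
energy as a difference of two exploration martingales, one for the step and one
for its time reversal. Section \ref{sec:prelim} contains background on the
Edwards--Sokal coupling and on autocorrelation times. Theorem \ref{thm:main} is
proved in Section \ref{sec:lower}, Corollary \ref{cor:planar} in Section
\ref{sec:planar}, and Theorem \ref{thm:complete} in Section \ref{sec:complete}.
Section \ref{sec:further} lists some open questions.

\section{Preliminaries}\label{sec:prelim}

Throughout, $c$ and $C$ denote positive constants that do not depend on the size
of the graph and may change from line to line. We write $a\asymp b$ if
$cb\leq a\leq Cb$.

\subsection{Edwards--Sokal coupling}\label{sec:ES}

Sample $\sigma$ from $\pi$ and, given $\sigma$, let $(\omega_e)_{e\in E}$ be
independent Bernoulli variables with parameters $p\,s_e(\sigma)$. This is the
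coupling of Edwards and Sokal \cite{ES}, see also \cite[Chapter 1]{Gri}. The
probability of a pair $(\sigma,\omega)$ is proportional to
$(e^\beta-1)^{|\omega|}$ if $\sigma$ is constant on the clusters of $\omega$,
and is zero otherwise; here $|\omega|$ is the number of open edges. Thus
$\omega$ has the random-cluster law, and given $\omega$ the colors of the
clusters are independent and uniform.

Let $x$ be an independent uniform vertex, let $\cC$ be its cluster, and let
$\sigma'$ be the result of the Wolff step. Given $(\omega,x)$, the colors of
$\cC$ in $\sigma$ and $\sigma'$ form a uniform ordered pair of distinct colors,
independent of the colors of the other clusters. Therefore
\begin{equation}\label{eq:exchange}
(\sigma,\sigma',\omega,x)\quad\text{and}\quad(\sigma',\sigma,\omega,x)
\quad\text{have the same law.}
\end{equation}
In particular the Wolff chain is reversible with respect to $\pi$. It is
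irreducible because every change of a single spin has positive probability.

\subsection{Autocorrelation times}\label{sec:times}

Let $(Z_t)$ be a stationary irreducible Markov chain on a finite set, with
kernel $P$ and invariant law $\mu$.

\begin{definition}
The integrated autocorrelation time of a non-constant function $f$ is
\[
\tau_f=\lim_{t\to\infty}\frac{\Var\big(f(Z_0)+\dots+f(Z_{t-1})\big)}{2t\Var(f)} .
\]
\end{definition}

For an aperiodic chain this equals
$\frac12+\sum_{t\geq1}\mathrm{Corr}(f(Z_0),f(Z_t))$. Let $g$ solve the Poisson
equation $g-Pg=f-\mu(f)$. Then
\[
\sum_{i=0}^{t-1}\big(f(Z_i)-\mu(f)\big)
=g(Z_0)-g(Z_t)+\sum_{i=1}^{t}\big(g(Z_i)-Pg(Z_{i-1})\big),
\]
and the last sum is a martingale with stationary increments. Hence
\begin{equation}\label{eq:poisson}
2\tau_f\Var(f)=\E\big[(g(Z_1)-Pg(Z_0))^2\big].
\end{equation}

For a nonnegative kernel $P$ that is reversible with respect to $\mu$, we write
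\[
\cE_P(f)=\frac12\sum_{z,z'}\mu(z)P(z,z')\big(f(z)-f(z')\big)^2 .
\]
The relaxation time of a reversible chain is the inverse of its spectral gap,
that is, $\trel=\sup_f\Var(f)/\cE_P(f)$. By the spectral theorem,
$\tau_f+\frac12\leq\trel$ for every non-constant $f$.

\section{Lower bound}\label{sec:lower}

We use the notation of Section \ref{sec:ES}. Let $E(\cC)$ be the set of edges
with at least one endpoint in $\cC$, and define
\[
X=\sum_{e\in E(\cC)}\Big(\frac{\omega_e}{p}-s_e(\sigma)\Big),\qquad
X'=\sum_{e\in E(\cC)}\Big(\frac{\omega_e}{p}-s_e(\sigma')\Big).
\]
The set $E(\cC)$ is a function of $(\omega,x)$ alone, and the edges outside it
are not affected by the step. So
\begin{equation}\label{eq:decomposition}
H(\sigma')-H(\sigma)=X-X'.
\end{equation}
In Lemma \ref{lem:explore} below we show that $X$ is centered given $\sigma$,
and we compute its variance. Thus \eqref{eq:decomposition} is a forward-backward
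martingale decomposition, in the spirit of Lyons and Zheng \cite{LZ}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $P$ be the Wolff kernel and let $g-Pg=f-\pi(f)$. Since $\sigma$ and
$\sigma'$ both have law $\pi$,
\[
\Cov(f,H)=\pi(Hg)-\pi(H\,Pg)=\E\big[(H(\sigma')-H(\sigma))\,g(\sigma')\big]
=\E[Xg(\sigma')]-\E[X'g(\sigma')].
\]
By Lemma \ref{lem:explore} we have $\E[X\mid\sigma]=0$, and by
\eqref{eq:exchange} it follows that $\E[X'\mid\sigma']=0$. The last term
therefore vanishes, and we may subtract any function of $\sigma$ from
$g(\sigma')$ in the term before it:
\[
\Cov(f,H)=\E\big[X\,(g(\sigma')-Pg(\sigma))\big].
\]
The Cauchy--Schwarz inequality, Lemma \ref{lem:explore} and \eqref{eq:poisson}
give
\[
\Cov(f,H)^2\leq\frac{\E[N]}{e^\beta-1}\cdot2\tau_f\Var(f),
\]
which is \eqref{eq:main}. To obtain \eqref{eq:LS}, take $f=H$ and use
$\E[N]\leq\Delta\chi$ and $e^\beta-1\geq\beta$.
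\end{proof}

\subsection{Exploration of the cluster}

For Bernoulli percolation, sums like $X$ go back to Aizenman, Kesten and Newman
\cite{AKN}. They can be used here because $\omega$ is a Bernoulli percolation
once $\sigma$ is given.

\begin{lemma}\label{lem:explore}
We have $\E[X\mid\sigma]=0$ and $\E[X^2]=\E[N]/(e^\beta-1)$.
\end{lemma}

\begin{proof}
Condition on $\sigma$ and $x$, and fix an ordering of $E$. Call a vertex reached
if it is joined to $x$ by edges that have been examined and found open;
initially only $x$ is reached. As long as some unexamined edge has a reached
endpoint, examine the first such edge. The procedure stops after at most $|E|$
steps. At that time the set of reached vertices is $\cC$ and the set of examined
edges is exactly $E(\cC)$.

The edge $e$ examined at a given step is determined by the earlier steps, and
given those steps $\omega_e$ is Bernoulli with parameter $p\,s_e(\sigma)$. So
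$\omega_e/p-s_e(\sigma)$ has conditional mean zero and conditional variance
$s_e(\sigma)(1-p)/p$. Hence $X$ is the value of a martingale at a bounded
stopping time, and the conditional variances of its increments add up to
$N(1-p)/p=N/(e^\beta-1)$. Both claims follow by optional stopping.
\end{proof}

\begin{remark}\label{rmk:equality}
Let $G$ be a single edge and $q=2$. Then $H$ is a two-state chain with
nontrivial eigenvalue $p-1$, and
\[
\tau_H=\frac{p}{2(2-p)},\qquad \E[N]=\frac1{2-p},\qquad
\Var(H)=\frac{1-p}{(2-p)^2}.
\]
So \eqref{eq:main} is an equality for $f=H$.
\end{remark}

\subsection{Other algorithms}

The variable $X$ is also the derivative in $\beta$ of the log-likelihood of the
examined edges. This links Theorem \ref{thm:main} to the Cram\'er--Rao type
sensitivity bound for Markov chains of Dupuis, Katsoulakis, Pantazis and
Plech\'a\v{c} \cite{DKPP}. The next proposition is an application of their
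bound, and we include its short proof. It gives a second route to
\eqref{eq:LS} and does not require reversibility.

\begin{definition}
A \emph{coin algorithm} consists of a finite set $S$, a map from $S$ to spin
configurations, finitely many differentiable functions
$\theta_i(\beta)\in(0,1)$ on an open interval, and a finite rooted tree for each
$z\in S$. A step from $z$ is a walk from the root of this tree to a leaf, and
each leaf is labeled by an element of $S$, the next state. At every internal
node the walk either branches with probabilities that do not depend on $\beta$,
or tosses a coin whose success probability is one of the $\theta_i(\beta)$. We
require that for all $\beta$ in the interval the chain is irreducible, and that
the spin marginal of its invariant law is the Potts measure.
\end{definition}

For example, one may combine cluster moves with Metropolis moves, choose seeds
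in a fixed cyclic order, or carry auxiliary variables, as long as the chain is
irreducible and samples the Potts measure.

\begin{proposition}\label{prop:coins}
Let $N_{\mathrm{toss}}$ be the number of coin tosses in a stationary step of a
coin algorithm, and let
$\kappa=\max_i(\theta_i')^2/(\theta_i(1-\theta_i))$. Then
\[
2\kappa\,\tau_H\,\E[N_{\mathrm{toss}}]\geq\Var(H).
\]
\end{proposition}

\begin{proof}
Let $P_\beta$ be the kernel and $\mu_\beta$ its invariant law, which is
differentiable in $\beta$ by irreducibility. Let $Y$ be the derivative in
$\beta$ of the logarithm of the probability of the path followed in the step
from $Z_0$ to $Z_1$. A toss of coin $i$ with outcome $\xi\in\{0,1\}$ contributes
$(\xi-\theta_i)\theta_i'/(\theta_i(1-\theta_i))$ to $Y$, and other nodes
contribute nothing. As in Lemma \ref{lem:explore}, $\E[Y\mid Z_0]=0$ and
$\E[Y^2]\leq\kappa\,\E[N_{\mathrm{toss}}]$.

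Fix $\beta_0$ and let $g-P_{\beta_0}g=H-\mu_{\beta_0}(H)$. Differentiating the
identity $\mu_\beta(g-P_\beta g)=0$ at $\beta_0$ gives
\[
\Var(H)=\frac{d}{d\beta}\mu_\beta(H)
=\mu_{\beta_0}\Big(\frac{d}{d\beta}P_\beta g\Big)
=\E[Yg(Z_1)]=\E\big[Y(g(Z_1)-P_{\beta_0}g(Z_0))\big].
\]
We conclude by the Cauchy--Schwarz inequality and \eqref{eq:poisson}.
\end{proof}

\section{Square lattice}\label{sec:planar}

In this section we prove Corollary \ref{cor:planar}. By \eqref{eq:LS} it is
enough to bound $C_H$ from below. For $q=2$, Ferdinand and Fisher \cite{FF}
showed that the critical specific heat of the $L\times L$ torus is asymptotic to
a positive constant times $\log L$.

Now let $q\in\{3,4\}$. Let $\phi^0_R$ and $\phi^1_R$ be the critical
random-cluster measures on $\Lambda_R=[-R,R]^2\cap\Z^2$ with free and wired
boundary conditions, and let $e_0$ be an edge incident to the origin. The mixing
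rate of Duminil-Copin and Manolescu \cite{DM} is the non-increasing function
\[
\delta(R)=\phi^1_R(\omega_{e_0})-\phi^0_R(\omega_{e_0}).
\]
For $q=4$ one has $\delta(R)=R^{-1/2+o(1)}$ by \cite{CDH}. For $q=3$ one has
$\delta(R)=R^{-4/5+o(1)}$, which is derived in \cite{Pei} from the convergence of
the interfaces to the conformal loop ensemble. The corollary thus follows from
the next lemma, a torus version of one of the scaling relations of \cite{DM}.

\begin{lemma}
On the critical torus, $\Var(H)\geq cL^4\delta(L)^2-2L^2$ for all large $L$.
\end{lemma}

\begin{proof}
Let $R=\lfloor L/20\rfloor$. Let $\cO$ be the event that the annulus
$\Lambda_{4R}\setminus\Lambda_{2R}$ contains an open circuit surrounding
$\Lambda_{2R}$, and let $\cO^*$ be the same event for the dual configuration.
For $1\leq q\leq4$, rectangles of fixed aspect ratio have primal and dual
crossings with probability bounded below, uniformly in boundary conditions
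imposed at macroscopic distance \cite{DST}. With the FKG inequality this gives
$\P(\cO)\geq c$ and $\P(\cO^*)\geq c$.

Let $e$ be an edge of $\Lambda_R$. Given the outermost open circuit in the
annulus, the configuration inside it has the wired law on a domain contained in
the translate of $\Lambda_{5R}$ centered at an endpoint of $e$. By monotonicity
in the domain, $\E[\omega_e\mid\cO]\geq\phi^1_{5R}(\omega_{e_0})$. In the same
way, $\E[\omega_e\mid\cO^*]\leq\phi^0_{5R}(\omega_{e_0})$. For all other edges,
the FKG inequality gives $\E[\omega_e\mid\cO]\geq\E[\omega_e\mid\cO^*]$. Summing
over the edges and using the Cauchy--Schwarz inequality,
\[
R^2\delta(L)\leq\E\big[|\omega|\bigm|\cO\big]-\E\big[|\omega|\bigm|\cO^*\big]
\leq\big(\P(\cO)^{-1/2}+\P(\cO^*)^{-1/2}\big)\Var(|\omega|)^{1/2}.
\]
Finally, $\Var(|\omega|)=p^2\Var(H)+p(1-p)\E[H]\leq\Var(H)+2L^2$.
\end{proof}

\section{Complete graph}\label{sec:complete}

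We now prove Theorem \ref{thm:complete}. We may assume that $n$ is large. Write
the two colors as $\pm1$ and let $M=\sum_v\sigma_v$, which takes values in
$\M=\{-n,-n+2,\dots,n\}$. Then $H$ equals $M^2/4$ plus a constant, so
$\pi(\sigma)\propto e^{M^2/(2n)}$. By Stirling's formula, the law $\mu$ of $M$
satisfies
\[
\mu(y)\asymp n^{-1/4}(n-|y|+1)^{-1/2}e^{-n\Phi(y/n)},\qquad
\Phi(t)=\sum_{j\geq2}\frac{t^{2j}}{2j(2j-1)}=\frac{t^4}{12}+O(t^6).
\]
Consequently $\mu(y)\leq Cn^{-3/4}e^{-cy^4/n^3}$ for all $y\in\M$, and
\begin{equation}\label{eq:quartic}
\mu(y)\asymp n^{-3/4}e^{-y^4/(12n^3)}\qquad\text{for }y\in\M,\ |y|\leq n^{5/6}.
\end{equation}
It follows that $\chi=\E[M^2]/n\asymp\sqrt n$ and $\Var(M^2)\asymp n^3$, so that
$C_H\asymp1$. Since $\beta\Delta\leq2$, Theorem \ref{thm:main} gives
$\trel\geq\tau_H\geq c\sqrt n$. It remains to prove that the Wolff kernel $P$
satisfies
\begin{equation}\label{eq:goal}
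\Var(f)\leq C\sqrt n\;\cE_P(f)\qquad\text{for all }f .
\end{equation}

By symmetry, the magnetization is itself a Markov chain, reversible with respect
to $\mu$. Let $Q$ be its kernel. The following lemma is proved in Sections
\ref{sec:transition}--\ref{sec:bulk}.

\begin{lemma}\label{lem:magnetization}
For all large $n$:
\begin{enumerate}[(i)]
\item $\Var_\mu(g)\leq C\sqrt n\;\cE_Q(g)$ for every function $g$ on $\M$;
\item $\E\big[|\cC|\bigm|M=y\big]\geq c\sqrt n$ for every $y$ in
$I=\M\cap[n^{3/4},2n^{3/4}]$.
\end{enumerate}
\end{lemma}

To pass from the magnetization to the whole configuration, we use a standard
bound for nested random sets.

\begin{lemma}\label{lem:nested}
Let $0\leq b<a\leq n$. Let $U$ be a uniform $a$-element subset of $V$ and let
$U'$ be a uniform $b$-element subset of $U$. If $F(U)$ and $F'(U')$ are
centered, then
\[
\E[F(U)F'(U')]\leq\sqrt{b/a}\;\|F(U)\|_2\,\|F'(U')\|_2 .
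\]
\end{lemma}

\begin{proof}
For a function $F$ of $j$-sets and a $(j-1)$-set $S$, let $D_jF(S)$ be the
average of $F$ over the $j$-sets containing $S$. With respect to the uniform
measures, $D_j^*D_j$ is the kernel of the chain on $j$-sets that deletes a
uniform element and then adds a uniform element of the complement. Couple two
copies started from $S\cup\{u\}$ and $S\cup\{v\}$. With probability $1/j$ they
delete $u$ and $v$, and then coalesce. Otherwise they delete the same element,
and then either add the same element or add $v$ and $u$ respectively, so they
still differ by at most one exchange. Hence $D_j^*D_j$ contracts Lipschitz
constants by the factor $(j-1)/j$, and its nontrivial eigenvalues are at most
$(j-1)/j$. Thus $D_j$ has norm at most $\sqrt{(j-1)/j}$ on centered functions.
The claim follows because $\E[F(U)\mid U']=D_{b+1}\cdots D_aF(U')$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:goal}]
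Put $g(y)=\E[f\mid M=y]$ and $h(y)=\Var(f\mid M=y)^{1/2}$, so that
$\Var(f)=\Var_\mu(g)+\mu(h^2)$. Condition on $M(\sigma)=y$ and $M(\sigma')=y'$.
Then $|\cC|=k:=|y-y'|/2$, and by symmetry the sets of plus spins of $\sigma$ and
$\sigma'$ form a uniform nested pair whose sizes $b<a$ differ by $k$. We have
$\sqrt{b/a}\leq1-\eta$, where $\eta=k/(2n)\leq1/2$. By Lemma \ref{lem:nested},
the conditional expectation of $(f(\sigma)-f(\sigma'))^2$ is at least
\begin{align*}
&(g(y)-g(y'))^2+h(y)^2+h(y')^2-2(1-\eta)h(y)h(y')\\
&\qquad=(g(y)-g(y'))^2+(1-\eta)(h(y)-h(y'))^2+\eta\big(h(y)^2+h(y')^2\big).
\end{align*}
Averaging, and using reversibility for the last term, we obtain
\[
\cE_P(f)\geq\cE_Q(g)+\frac12\cE_Q(h)
+\frac1{2n}\sum_y\mu(y)h(y)^2\,\E\big[|\cC|\bigm|M=y\big].
\]
By Lemma \ref{lem:magnetization}, each of $\Var_\mu(g)$, $\Var_\mu(h)$ and
$\mu(h^2\mathbf 1_I)$ is at most $C\sqrt n\,\cE_P(f)$. Moreover $\mu(I)\geq c$ by
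\eqref{eq:quartic}, and
$\mu(I)\mu(h)^2\leq2\mu(h^2\mathbf 1_I)+2\Var_\mu(h)$. Hence
$\mu(h^2)\leq C\sqrt n\,\cE_P(f)$ as well, and \eqref{eq:goal} follows.
\end{proof}

\subsection{Transition probabilities}\label{sec:transition}

For $1\leq k\leq n$ let $r_k=1-(1-p)^k=1-e^{-2k/n}$, and write the probability
that the random graph $G(k,p)$ is connected as $r_k^{k-1}u_k$. We use two results
of van der Hofstad and Spencer \cite[Section 1]{HS}. First, if
$T_1,\dots,T_{k-1}$ are independent with $\P(T_j=i)$ proportional to $(1-p)^i$ on
$\{1,\dots,k\}$, then
\begin{equation}\label{eq:parking}
u_k=\P\big(\#\{j:T_j\leq t\}\geq t\text{ for all }1\leq t\leq k-1\big).
\end{equation}
Second, if $k\to\infty$ and $k^{3/2}p\to\infty$ while $kp$ tends to a finite
limit, possibly zero, then
\begin{equation}\label{eq:HS}
u_k\sim1-(1+kp)e^{-kp}.
\end{equation}

\begin{lemma}\label{lem:connected}
There is $c_0>0$ such that $w_k:=c_0\max\{1/k,(k/n)^2\}$ satisfies
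$w_k\leq u_k/2$ for all $1\leq k\leq n$.
\end{lemma}

\begin{proof}
The event in \eqref{eq:parking} is decreasing in each $T_j$, and $T_j$ is
stochastically smaller than a uniform variable on $\{1,\dots,k\}$. For uniform
variables the event has probability $k^{k-2}/k^{k-1}$, by the enumeration of
parking functions. So $u_k\geq1/k$. Suppose that $u_k(n/k)^2\to0$ along some
sequence of pairs $(k,n)$. Then $k^3/n^2\to\infty$ by the previous bound. Since
$p\asymp1/n$ and $kp\leq2$, we may apply \eqref{eq:HS} along a subsequence. This
is a contradiction, because $1-(1+t)e^{-t}\geq ct^2$ on $[0,2]$.
\end{proof}

Let $y\in\M$, let $a=(n+y)/2$ be the number of plus spins, and let
$1\leq k\leq a$. A given set of $k$ plus spins equals $\cC$ if it contains the
seed, is connected by open edges, and has no open edge to the other $a-k$ plus
spins. Hence
\[
Q(y,y-2k)=\frac{k\,u_k}{n\,r_k}\,b(y,k),\qquad
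b(y,k):=\binom ak r_k^k(1-r_k)^{a-k}.
\]
The other transitions are given by $Q(-y,-y')=Q(y,y')$. Define
\[
\tQ(y,y-2k)=\tQ(-y,-y+2k)=w_k\,b(y,k).
\]
Since $r_k\leq2k/n$, Lemma \ref{lem:connected} gives $\tQ\leq Q$. The ratio
$\tQ(y,y')/Q(y,y')$ depends only on $|y-y'|$, so $\tQ$ is also reversible with
respect to $\mu$.

To estimate $b(y,k)$ we use the function
\[
\psi(t)=\frac{2t}{1-e^{-2t}}-1=t+(t\coth t-1).
\]
For $0<t\leq1$ it satisfies
\begin{equation}\label{eq:psi}
t+\frac{t^2}{4}\leq\psi(t)\leq t+\frac{t^2}{3},\qquad 1\leq\psi'(t)\leq2 .
\end{equation}

\begin{lemma}\label{lem:binomial}
Let $y\geq0$ and $1\leq k\leq a$, and put $\zeta=k\big(\psi(k/n)-y/n\big)^2$.
Then
\[
c\,k^{-1/2}e^{-C\zeta}\leq b(y,k)\leq C\,k^{-1/2}e^{-c\zeta}.
\]
\end{lemma}

\begin{proof}
Write $r=r_k$ and $s=k/a$. Since $n/2\leq a\leq n$, we have
$r\asymp s\asymp k/n$. Also $r\leq1-e^{-2}<0.87$. By Stirling's formula,
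\[
b(y,k)\asymp\Big(\frac{a}{k(a-k+1)}\Big)^{1/2}e^{-a\KL(s,r)},
\]
where $\KL(s,r)$ is the relative entropy of two Bernoulli laws. It lies between
$(s-r)^2/(2\max\{s,r\})$ and $(s-r)^2/(r(1-r))$. Since
$k-ar=\frac{nr}{2}(\psi(k/n)-y/n)$, this gives
$a\KL(s,r)\asymp(k-ar)^2/k\asymp\zeta$. The prefactor is always at least
$k^{-1/2}$, and it is at most $Ck^{-1/2}$ when $s\leq0.9$. When $s>0.9$ we have
$a\KL(s,r)\geq cn$, and the additional factor of at most $\sqrt n$ is absorbed
by halving the exponent.
\end{proof}

We treat large and small values of the magnetization separately, by a Lyapunov
function and a local Poincar\'e inequality respectively. This way of combining
the two follows \cite{BBCG}.

\subsection{Large magnetization}\label{sec:tail}

\begin{lemma}\label{lem:tail}
There is a constant $A\geq1$ such that, with $T=An^{4/5}$, for all large $n$ and
every function $h$ on $\M$,
\[
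\sum_{|y|>T}\mu(y)h(y)^2\leq Cn^{2/5}\cE_Q(h)+C\sum_{|y|\leq T}\mu(y)h(y)^2 .
\]
\end{lemma}

\begin{proof}
Until $A$ is chosen, the constants below do not depend on it. Write $y\sim y'$
if $y$ and $y'$ have opposite signs, $\max\{|y|,|y'|\}>T$, and
$1/2\leq|y'|/|y|\leq2$. This relation is symmetric. For such a pair,
\[
(h(y)-h(y'))^2\geq\Big(1-\frac{|y'|}{|y|}\Big)h(y)^2
+\Big(1-\frac{|y|}{|y'|}\Big)h(y')^2 .
\]
Since $\tQ\leq Q$ and $\tQ$ is reversible, it follows that
\begin{equation}\label{eq:ground}
\cE_Q(h)\geq\sum_y\mu(y)W(y)h(y)^2,\qquad
W(y):=\sum_{y'\sim y}\tQ(y,y')\Big(1-\frac{|y'|}{|y|}\Big).
\end{equation}
The function $W$ is even and vanishes for $|y|\leq T/2$. Let $y>T/2$ and
$\ell=n/\sqrt y$, so that $\ell\geq\sqrt n$. If $y'=y-2k\sim y$, then
$3y/4\leq k\leq3y/2$, and
\[
1-\frac{|y'|}{y}=\frac{2(y-k)}{y},\qquad w_k\asymp(y/n)^2,
\]
where we used that $k\geq n^{2/3}$.

The negative terms of $W(y)$ are those with $k=y+j$, $j\geq1$. For these,
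$\psi(k/n)-y/n\geq j/n$ by \eqref{eq:psi}, so $\zeta\geq j^2/\ell^2$. By Lemma
\ref{lem:binomial}, their total absolute value is at most
\begin{equation}\label{eq:up}
C\,\frac{y^2}{n^2}\,y^{-1/2}\sum_{j\geq1}\frac jy\,e^{-cj^2/\ell^2}
\leq Cy^{-1/2}.
\end{equation}

Now let $y>T$, and define the real number $k_*\in(0,n)$ by $\psi(k_*/n)=y/n$. By
\eqref{eq:psi}, we have $k_*\geq3y/4$ and $y-k_*\geq k_*^2/(4n)\geq y^2/(8n)$.
Also $\ell\leq A^{-5/2}y^2/n$. So if $A\geq4$, every integer
$k\in[k_*,k_*+\ell]$ satisfies $y-k\geq y^2/(16n)$. For these $k$ we have
$y-2k\sim y$, and $\zeta\leq y(2\ell/n)^2=4$. There are at least $\ell/2$ of
them, so by Lemma \ref{lem:binomial} they contribute at least
\begin{equation}\label{eq:down}
c\,\ell\cdot\frac{y^2}{n^2}\,y^{-1/2}\cdot\frac yn=c\,\frac{y^2}{n^2}
\end{equation}
to $W(y)$. Since $y^{-1/2}\leq A^{-5/2}y^2/n^2$, we can fix $A$ so large that
\eqref{eq:down} is at least twice \eqref{eq:up}. Then $W(y)\geq cn^{-2/5}$ for
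$|y|>T$. For $|y|\leq T$ we have $W(y)\geq-Cn^{-2/5}$ by \eqref{eq:up}. Inserting
these two bounds into \eqref{eq:ground} proves the lemma.
\end{proof}

\subsection{Small magnetization}\label{sec:bulk}

From now on $A$ is fixed, and constants may depend on it.

\begin{lemma}\label{lem:bulk}
For all large $n$ and every function $g$ on $\M$, there is a number $\gamma$
such that
\[
\sum_{|y|\leq T}\mu(y)(g(y)-\gamma)^2\leq C\sqrt n\;\cE_Q(g).
\]
\end{lemma}

\begin{proof}
Let $y_j=(jn)^{2/3}$ for $j\geq0$, and let $J$ be the least index with $y_J>T$,
so that $y_J\leq2T$. For $1\leq j\leq J$ put
\[
B_j=\M\cap[y_{j-1},y_j),\qquad \mu_j=\mu(B_j),\qquad
\ell_j=y_j-y_{j-1}\asymp n^{2/3}j^{-1/3}=\frac{n}{\sqrt{y_j}} .
\]
Then $|B_j|\asymp\ell_j$. Over $[y_{j-1},y_{j+1}]$ the function $y^4/n^3$ varies
by at most $Cy_j^{5/2}/n^2\leq C$. So by \eqref{eq:quartic},
\begin{equation}\label{eq:flat}
\mu(y)\asymp\frac{\mu_j}{\ell_j}\asymp n^{-3/4}e^{-y_j^4/(12n^3)}
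\qquad\text{if }|y|\in B_i,\ |i-j|\leq1 .
\end{equation}

We claim that
\begin{equation}\label{eq:block}
Q(y,y')\geq\frac{cn}{\ell_j^3}
\qquad\text{if }y\in B_i,\ y'\in-B_j,\ y\neq y',\ |i-j|\leq1 .
\end{equation}
Indeed, $y'=y-2k$ with $k=(y+|y'|)/2$. Thus $1\leq k\leq2y_j$ and
$|k-y|\leq C\ell_j$. By \eqref{eq:psi},
\[
\zeta\leq Cy_j\Big(\frac{\ell_j^2}{n^2}+\frac{y_j^4}{n^4}\Big)\leq C,
\]
and Lemma \ref{lem:binomial} gives
$\tQ(y,y')\geq c\max\{k^{-3/2},k^{3/2}/n^2\}$. The maximum is always at least
$1/n$. If $j\geq2$ it is at least $cj/n$, because $k\geq y_{j-1}/2$. Since
$n/\ell_j^3\asymp j/n$, this proves \eqref{eq:block}.

Let $Y_j$ be uniform on $B_j$ and let $Y_j'$ be uniform on $-B_j$, all
independent. Put
\[
g_j=\E[g(Y_j)],\qquad d_{ij}=\E\big[(g(Y_i)-g(Y_j'))^2\big].
\]
By \eqref{eq:flat} and \eqref{eq:block},
\begin{equation}\label{eq:blocksum}
\sum_{|i-j|\leq1}\frac{n\,\mu_j}{\ell_j^2}\,d_{ij}\leq C\,\cE_Q(g).
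\end{equation}
By independence, both $\E[(g(Y_j)-g_j)^2]$ and $\E[(g(Y_j')-g_j)^2]$ are at most
$d_{jj}$. Since $\ell_j^2/n\leq Cn^{1/3}$, we get
\begin{equation}\label{eq:within}
\sum_{j=1}^J\ \sum_{|y|\in B_j}\mu(y)(g(y)-g_j)^2\leq Cn^{1/3}\cE_Q(g).
\end{equation}
Comparing $g_{j+1}$ and $g_j$ with $\E[g(Y_j')]$ shows that
$(g_{j+1}-g_j)^2\leq2d_{j+1,j}+2d_{jj}$. So \eqref{eq:blocksum} also gives
\begin{equation}\label{eq:between}
\sum_{i<J}\frac{\mu_i}{\ell_i^2}(g_{i+1}-g_i)^2\leq\frac Cn\,\cE_Q(g).
\end{equation}

It remains to compare the $g_j$ with $g_1$. By the Cauchy--Schwarz inequality,
\[
(g_j-g_1)^2\leq y_{j-1}\sum_{i<j}\frac{(g_{i+1}-g_i)^2}{\ell_i}.
\]
By \eqref{eq:flat} and the bound
$\int_s^\infty te^{-t^4/12}\,dt\leq Ce^{-s^4/12}$ for $s\geq0$,
\[
\sum_{j=i+1}^J\mu_j\,y_{j-1}
\leq Cn^{-3/4}\int_{y_i}^\infty te^{-t^4/(12n^3)}\,dt
\leq Cn^{3/2}\frac{\mu_i}{\ell_i}.
\]
Combining these two estimates with \eqref{eq:between}, we obtain
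\[
\sum_{j=1}^J\mu_j(g_j-g_1)^2
\leq Cn^{3/2}\sum_{i<J}\frac{\mu_i}{\ell_i^2}(g_{i+1}-g_i)^2
\leq C\sqrt n\;\cE_Q(g).
\]
Together with \eqref{eq:within}, this proves the lemma with $\gamma=g_1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:magnetization}]
Take $\gamma$ from Lemma \ref{lem:bulk} and apply Lemma \ref{lem:tail} to
$h=g-\gamma$. This gives
\[
\Var_\mu(g)\leq\mu(h^2)\leq C\big(n^{2/5}+\sqrt n\big)\cE_Q(g),
\]
which is (i). For (ii), let $y\in I$ and let $B_j$ be the block containing $y$.
By \eqref{eq:block}, the magnetization jumps from $y$ into $-B_j$ with
probability at least $cn/\ell_j^2\geq cy/n$. On this event $|\cC|\geq y/2$.
Hence $\E[|\cC|\mid M=y]\geq cy^2/n\geq c\sqrt n$.
\end{proof}

This completes the proof of Theorem \ref{thm:complete}.

\section{Further questions}\label{sec:further}

\begin{enumerate}
\item Does the upper bound in the Coddington--Baillie relation hold for the
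critical Ising model on $(\Z/L\Z)^d$? For $d=2$ it would say that
$\hat\tau_H=O(\log L)$.

\item For $d\geq5$, Theorem \ref{thm:complete} suggests that the critical Ising
model on the torus has $\hrel\asymp1$. Can this be proved, at least in
sufficiently high dimension or on random regular graphs?

\item For the critical three-state and four-state Potts models on the square
lattice, are the exponents $2/5$ and $1$ of Corollary \ref{cor:planar} exact?
\end{enumerate}

\end{document}
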